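\documentclass{amsart}

\usepackage{amsfonts,amssymb,amsmath,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problems}[theorem]{Problems}

\theoremstyle{remark}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}
\allowdisplaybreaks[1]

\newcommand{\V}{\mathcal V}
\newcommand{\da}{\dashrightarrow}
\newcommand{\SDj}{\textup{SD}$(\vee)$}
\newcommand{\SDm}{\textup{SD}$(\wedge)$}

\begin{document}

\title[Directed terms and loops]{Directed terms and loops in varieties
with a nontrivial congruence identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
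We characterize the varieties satisfying a nontrivial congruence identity,
and the congruence join semidistributive varieties, by directed chains of
quaternary terms. Every variety of the first kind has a Siggers term, and
every variety of the second kind has weak near-unanimity terms of all
arities greater than two. No finiteness assumption is made.
\end{abstract}

\maketitle

\section{Introduction} \label{intro}

Many Maltsev conditions ask for a chain of terms along which two kinds of
identities alternate. Kazda, Kozik, McKenzie and Moore \cite{adjt} found
that the alternation can be removed from the conditions for congruence
distributivity and modularity. Lipparini \cite{L} then proved that
J\'onsson terms can be made directed without any increase in their number.
In \cite[Problems 5.7(b)]{L} he asks for a combinatorial principle behind
the compositions he uses, and suggests that such a principle might apply to
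the terms for congruence join semidistributivity.

We give directed characterizations of join semidistributivity and of the
larger class of varieties satisfying a nontrivial congruence identity. The
proof also extends to these varieties two basic existence theorems from the
theory of finite algebras.

Let us fix the terminology. A variety is \SDj\ if its congruence lattices
satisfy
\[
\alpha\vee\beta=\alpha\vee\gamma \ \Longrightarrow\
\alpha\vee\beta=\alpha\vee(\beta\wedge\gamma),
\]
and it is \SDm\ if they satisfy the dual implication. A \emph{nontrivial
congruence identity} of a variety is a lattice identity which holds in all
its congruence lattices and fails in some lattice. Congruence modular,
$n$-permutable and \SDj\ varieties all satisfy such an identity. Building
on work of Hobby and McKenzie \cite{HM}, Kearnes and Kiss \cite{KK} showed
that a variety satisfies one exactly when, for some $n$, it has terms
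$f_0,\dots,f_{2n+1}$ with
\begin{align}
f_0(x,y,u,v)&\approx x, \qquad f_{2n+1}(x,y,u,v)\approx v,
  \tag{K1}\label{k1}\\
f_i(x,y,y,y)&\approx f_{i+1}(x,y,y,y) &&\text{for $i$ even,}
  \tag{K2}\label{k2}\\
f_i(x,y,x,y)&\approx f_{i+1}(x,y,x,y) &&\text{for $i$ odd,}
  \tag{K3}\label{k3}\\
f_i(x,x,y,y)&\approx f_{i+1}(x,x,y,y) &&\text{for $i$ odd.}
  \tag{K4}\label{k4}
\end{align}
Characterizations of the same class through connectivity in compatible
reflexive digraphs have recently been given in \cite{GMZ}.

Our directed chains consist of terms $d_0,\dots,d_h$ such that
\begin{equation}\tag{D0}\label{d0}
d_0(x,y,u,v)\approx x, \qquad d_h(x,y,y,y)\approx y,
\end{equation}
linked, for every $i<h$, in one of the following two ways:
\begin{align}
d_i(x,y,y,y)&\approx d_{i+1}(x,y,x,y)\approx d_{i+1}(x,x,y,y),
  \tag{D1}\label{d1}\\
d_i(x,y,y,y)&\approx d_{i+1}(x,y,x,x)\approx d_{i+1}(x,x,y,x)
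  \approx d_{i+1}(x,x,x,y). \tag{D2}\label{d2}
\end{align}

\begin{theorem}\label{main}
Let $\V$ be any variety.
\begin{enumerate}[(1)]
\item $\V$ satisfies a nontrivial congruence identity if and only if, for
some $h$, it has terms satisfying \eqref{d0} and \eqref{d1}.
\item $\V$ is \SDj\ if and only if, for some $h$, it has terms satisfying
\eqref{d0} and \eqref{d2}.
\end{enumerate}
\end{theorem}

For $h=1$, condition (1) gives a $3$-edge term \cite{edge}, up to the order
of the variables, and condition (2) gives a quaternary near-unanimity term.
Thus the two classes are related to these terms as $n$-permutability is
related to a Maltsev term \cite{HMi}, and as congruence distributivity is
related to a majority term. The ternary analogue of \eqref{d2} is too
strong, by Example \ref{ternary}. Unlike \cite{L}, we do not obtain optimal
lengths, though Theorem \ref{chain} gives a linear bound in case (2) when
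larger arities are allowed.

A locally finite variety satisfying a nontrivial idempotent Maltsev
condition has a \emph{Siggers term} \cite{S,KMM}, that is, an idempotent
term $s$ such that
\[
s(a,r,e,a)\approx s(r,a,r,e).
\]
This is a consequence of the loop lemma of Barto, Kozik and Niven
\cite{BKN}. Kazda \cite{Ka} showed that it fails without local finiteness.
It remains true in the presence of a Maltsev term and, by Ol\v{s}\'ak
\cite{O17}, of a near-unanimity term. We know of no earlier result
covering all congruence modular or all $n$-permutable varieties.

\begin{theorem}\label{loop}
Every variety $\V$ satisfying a nontrivial congruence identity has a
Siggers term. Moreover, if $\mathbf A\in\V$ and a subuniverse of
$\mathbf A^2$ contains a finite strongly connected digraph of algebraic
length one, then it contains a pair $(a,a)$.
\end{theorem}

The hypothesis cannot be replaced by \SDm; see Example \ref{meet}.

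A \emph{weak near-unanimity term} is an idempotent term $w$ with
\[
w(y,x,\dots,x)\approx w(x,y,x,\dots,x)\approx\dots\approx w(x,\dots,x,y).
\]
Locally finite \SDm\ varieties have such terms in every arity $m\ge3$; see
\cite{MM,KKVW}, and \cite{MM} in particular for the congruence distributive
case. Ol\v{s}\'ak \cite{O21} asks whether \SDm\ yields a weak
near-unanimity term in general. We prove that \SDj\ does.

\begin{theorem}\label{wnu}
Let $\V$ be \SDj, $\mathbf A\in\V$ and $m\ge3$. Every nonempty subuniverse
of $\mathbf A^m$ which is invariant under all permutations of the
coordinates contains a constant tuple. In particular, $\V$ has a weak
near-unanimity term of arity $m$.
\end{theorem}

The three theorems rest on one idea. For a set $U$ of variables of a term
$t$, let $t[U]$ be the binary term obtained by writing $y$ for the
variables in $U$ and $x$ for the others. Call $t[U\cup V]$ a \emph{join} of
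$t[U]$ and $t[V]$. In Section \ref{reach} we show that, given a nontrivial
congruence identity, $y$ can be reached from $x$ by forming joins. This is
an induction principle: a property of binary terms which holds for $x$ and
passes to joins also holds for $y$. In Section \ref{sig} we apply it to a
property of graphs and obtain Theorem \ref{loop}. The derivation of $y$ is
at first a tree. In Section \ref{sym} we use loops to make the branches at
each node equal, and the tree becomes a chain.

\section{Preliminaries} \label{prel}

\begin{convention}\label{conv}
Our hypotheses are equivalent to idempotent Maltsev conditions, by Theorem
\ref{kk} below, and compatible relations remain compatible in a reduct. We
may therefore replace a variety by its idempotent reduct, and from now on
$\V$ is idempotent. In particular, congruence classes are subuniverses, and
fixing some coordinates of a compatible relation gives a compatible
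relation on the others.

We write $\mathbf F$ for the free algebra of $\V$ on the generators $x,y$,
and we identify its elements with binary terms. For $s,r\in F$ put
\[
sr=s(x,r).
\]
This product is associative, $y$ is its identity element, and $x$ is a zero.
Powers $s^k$ refer to this product.
\end{convention}

\begin{definition}\label{defs}
Let $t$ be a term with variables indexed by a finite set $N$. For
$U\subseteq N$, let $t[U]\in F$ be the value of $t$ when the variables in
$U$ are sent to $y$ and the others to $x$. So $t[U](u,v)$ is the value of
$t$ with $v$ in the places of $U$ and $u$ in the remaining places.

As in \cite{KV,L}, we write $r\da s$ if $r=p(x,x,y)$ and $s=p(x,y,y)$ for
some ternary term $p$. Equivalently, $r=t[U]$ and $s=t[U']$ for some $t$
and some $U\subseteq U'$. The relation $\da$ is reflexive and compatible,
and $x\da s\da y$ for every $s\in F$. It need not be transitive.

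An element $c$ is \emph{a join} of a nonempty list $a_1,\dots,a_m$ if there
are a term $t$ and sets $U_1,\dots,U_m$ such that
\[
a_i=t[U_i]\quad(1\le i\le m),\qquad c=t[U_1\cup\dots\cup U_m].
\]
It is a \emph{disjoint join} if the $U_i$ can be taken pairwise disjoint.
Empty sets are allowed. A list may have several joins, or none. We let
$J_m$ be the set of the tuples $(a_1,\dots,a_m;c)$ in which $c$ is a join
of $a_1,\dots,a_m$, and we define $J^d_m$ likewise for disjoint joins.

Using the partial unions $U_1\cup\dots\cup U_j$, one sees that a (disjoint)
join of any list can be formed by repeated (disjoint) joins of two elements.
\end{definition}

\begin{example}\label{ex}
(a) A solid arrow from $r$ to $s$, in the notation of \cite{L}, says that
$s$ is a disjoint join of $r$ and $x$. Hence directed J\'onsson terms
produce $y$ from $x$ by joins in which one of the two arguments is always
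$x$.

(b) The identities \eqref{d1} say that $d_{i+1}(x,y,y,y)$ is a join of two
copies of $d_i(x,y,y,y)$. The identities \eqref{d2} say that it is a
disjoint join of three copies.

(c) In the semilattice $(\{0,1\},\vee)$ we have
$t[U\cup V](0,1)=t[U](0,1)\vee t[V](0,1)$. So every $s$ obtained from $x$
by joins satisfies $s(0,1)=0$, and $y$ is never reached. In a module,
$t[U\cup V](0,a)=t[U](0,a)+t[V](0,a)$ whenever $U$ and $V$ are disjoint. So
in a nontrivial variety of modules $y$ is never reached by disjoint joins.
\end{example}

We shall use three results from the literature. For the first, see
\cite[Theorems 5.28, 7.15 and 8.14]{KK}.

\begin{theorem}[Kearnes and Kiss]\label{kk}
\leavevmode
\begin{enumerate}[(1)]
\item A variety satisfies a nontrivial congruence identity if and only if
it satisfies an idempotent Maltsev condition failing in semilattices, if
and only if it has terms satisfying \eqref{k1}--\eqref{k4} for some $n$.
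\item A variety is \SDj\ if and only if it is \SDm\ and satisfies a
nontrivial congruence identity, if and only if it satisfies an idempotent
Maltsev condition failing in semilattices and in every nontrivial variety
of modules.
\end{enumerate}
\end{theorem}

\begin{theorem}[Ol\v{s}\'ak \cite{O21}]\label{mm}
A variety is \SDm\ if and only if, for some $m$, it has idempotent $m$-ary
terms $g_1,g_2$ and an idempotent $2m$-ary term $f$ such that
\[
f[\{k\}]=g_1[\{k\}],\qquad f[\{m+k\}]=g_2[\{k\}]\qquad(1\le k\le m).
\]
\end{theorem}

A finite strongly connected digraph has \emph{algebraic length one} if the
lengths of its closed directed walks have greatest common divisor $1$.
Equivalently, it has no homomorphism to a directed cycle of length at least
$2$. A \emph{loop} is a pair $(a,a)$.

\begin{theorem}[Ol\v{s}\'ak \cite{O20a,O20b}]\label{ol}
Suppose that a variety satisfies an identity
$t(x_1,\dots,x_k)\approx t(y_1,\dots,y_k)$, where, for every $i$, $x_i$ and
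$y_i$ are distinct variables. If a compatible binary relation on an algebra
of the variety contains a finite strongly connected digraph of algebraic
length one, then it contains a loop.
\end{theorem}

\section{Calculating with joins} \label{calc}

The next proposition collects all the compositions we need. Item (iv) is
modelled on the substitution which reverses an arrow in
\cite[Proposition 3.2(v)(d)]{L}.

\begin{proposition}\label{rules}
The following statements hold in $\mathbf F$.
\begin{enumerate}[(i)]
\item $J_m$ and $J^d_m$ are subuniverses of $\mathbf F^{m+1}$. If $c$ is a
join of $a_1,\dots,a_m$, then $r(b,c)$ is a join of
$r(b,a_1),\dots,r(b,a_m)$, for all $r,b\in F$.
\item If $c$ is a join of $a_1,\dots,a_m$ and $b\da z$, then $c(b,z)$ is a
join of $a_1(b,z),\dots,a_m(b,z)$.
\item If $c$ is a join of the elements $a_i$ and $c'$ is a join of the
elements $a'_j$, then $cc'$ is a join of the products $a_ia'_j$.
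\item If $r\da s$ and $v\da u$, then $r(u,v)$ is a join of $sv$ and
$\tilde r u$, where $\tilde r=r(y,x)$.
\item If $c$ is a join of $a_1,\dots,a_m$, then $c(b,y)$ is a join of
$b,a_1,\dots,a_m$, for every $b\in F$.
\item If $c$ is a join of $a_1,\dots,a_m$, then $a_ia_j\da c(b,c)$, for all
$i,j$ and every $b\in F$.
\end{enumerate}
\end{proposition}

\begin{proof}
Whenever $c$ is assumed to be a join of the $a_i$, let $t,U_1,\dots,U_m$
witness this, and let $U$ be the union of the $U_i$.

(i) By definition, $J_m$ is the subuniverse generated by the tuples
$(\varepsilon_1,\dots,\varepsilon_m;\varepsilon)\in\{x,y\}^{m+1}$ in which
$\varepsilon=y$ exactly when some $\varepsilon_i$ is $y$. Likewise $J^d_m$
is generated by those of these tuples in which at most one $\varepsilon_i$
is $y$. Both $(x,\dots,x;x)$ and $(y,\dots,y;y)$ belong to $J_m$, hence so
does $(b,\dots,b;b)$. Apply $r$ to this tuple and to $(a_1,\dots,a_m;c)$.

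(ii) Write $b=p(x,x,y)$ and $z=p(x,y,y)$. Replace every variable $\xi$ of
$t$ by $p(\xi_0,\xi,\xi_1)$, where $\xi_0,\xi_1$ are new variables, and add
$\xi_1$ to each $U_i$. The new term has value $a_i(b,z)$ on the $i$-th set
and value $c(b,z)$ on the union.

(iii) Let $t'$ and the sets $U'_j$ witness the second join. Substitute a
separate copy of $t'$ for each variable of $t$. The variables of the
resulting term $t''$ are indexed by pairs, and
$t''[W\times W']=t[W]\,t'[W']$ for all $W,W'$. Use the sets
$U_i\times U'_j$.

(iv) Write $r=p(x,x,y)$ and $s=p(x,y,y)$. The triples
\[
(x,u;u),\qquad (v,u;u),\qquad (v,x;v)
\]
belong to $J_2$, the second one because $v\da u$. Applying $p$ to them
gives
\[
\bigl(p(x,v,v),\,p(u,u,x);\,p(u,u,v)\bigr)
=\bigl(sv,\,\tilde r u;\,r(u,v)\bigr).
\]

(v) Replace each variable $\xi_k$ of $t$ by $b(\xi'_k,\xi''_k)$, with
distinct new variables. Let $W_0$ consist of all the $\xi''_k$, and let
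$W_i$ consist of the $\xi'_k$ and $\xi''_k$ with $k\in U_i$. The new term
has value $t(b,\dots,b)=b$ on $W_0$ and value $a_i$ on $W_i$. On the union
of these sets its value is $t[U](b,y)=c(b,y)$.

(vi) The element $a_ia_j$ is the value of $t$ with $a_j$ in the places of
$U_i$ and $x$ elsewhere. The element $c(b,c)$ is the value of $t$ with $c$
in the places of $U$ and $b$ elsewhere. Now $a_j\da c$, $x\da c$ and
$x\da b$, and $\da$ is compatible.
\end{proof}

In an \SDm\ variety the overlaps between the sets $U_i$ can be removed.

\begin{lemma}\label{disj}
If $\V$ is \SDm, then every join of $a_1,\dots,a_r$ is a disjoint join of a
list of elements of the form $a_ip$, with $p\in F$.
\end{lemma}

\begin{proof}
We first construct a finite set $L$, elements $p_{i,l}\in F$ for $i\le r$
and $l\in L$, and, for each nonempty $S\subseteq\{1,\dots,r\}$, a term
$h_S$ with variables indexed by $S\times L$, in such a way that
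\begin{equation}\label{hs}
h_S[\{(i,l)\}]=p_{i,l}\qquad\text{for all }(i,l)\in S\times L.
\end{equation}
For $r=1$ take a single variable. Since a construction for $r$ also serves
for smaller values, it is enough to pass from $r$ to $2r$.

Use the index set $\{1,\dots,r\}\times\{1,2\}$, and let $f,g_1,g_2$ be as
in Theorem \ref{mm}. Given a nonempty subset $S'$ of this index set, let
$S$ be its projection to the first factor. In $h_S$, replace the variable
$(i,l)$ by a copy of $g_1$, of $g_2$ or of $f$, according as $S'$ contains
only $(i,1)$, only $(i,2)$, or both. Index the variables of this copy by
$((i,j),(l,k))$, where $(i,j)\in S'$ and $1\le k\le m$; in the case of $f$
those with $j=1$ come first. The value of the resulting term on the
singleton $\{((i,j),(l,k))\}$ is $p_{i,l}\,g_j[\{k\}]$. This does not
depend on $S'$, as required.

Now let $t,U_1,\dots,U_r$ witness that $c$ is a join of $a_1,\dots,a_r$.
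For the $k$-th variable of $t$, put $S(k)=\{i: k\in U_i\}$. Replace this
variable by $h_{S(k)}$ if $S(k)\neq\emptyset$, and by a new variable
$\xi_0$ otherwise. The same variable $(i,l)$ is used in all the terms
$h_{S(k)}$ in which it occurs. By \eqref{hs}, the resulting term has value
$a_ip_{i,l}$ on $\{(i,l)\}$. On the union of these singletons its value is
$c$.
\end{proof}

\section{Reaching the second projection by joins} \label{reach}

Let $B_0=\{x\}$, and let $B_{k+1}$ be the set of all joins of lists of
elements of $B_k$. Every element is a join of the list consisting of
itself, so $B_k\subseteq B_{k+1}$. Moreover,
\begin{equation}\label{ideal}
b\in B_k \text{ and } g\in F\quad\Longrightarrow\quad
gb\in B_k\text{ and } bg\in B_k .
\end{equation}
This follows by induction from Proposition \ref{rules}(i),(ii), since $x$
is a zero and $x\da g$.

\begin{theorem}\label{thmreach}
If $\V$ has terms $f_0,\dots,f_{2n+1}$ satisfying \eqref{k1}--\eqref{k4},
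then $y\in B_{4n+1}$.
\end{theorem}

\begin{proof}
Say that $c$ is \emph{$k$-bounded} if $c\da b$ for some $b\in B_k$. Say that
$c$ and $c'$ are \emph{similar} if they are joins of the same list. We shall
carry boundedness along a chain of similar elements, passing to powers at
each step. Powers are used for a related purpose in \cite{adjt,L}.

\begin{claim}\label{c1}
If $r$ is $k$-bounded and $v\da u\in B_k$, then $r(u,v)\in B_{k+1}$.
\end{claim}

Indeed, let $r\da s\in B_k$. By Proposition \ref{rules}(iv), $r(u,v)$ is a
join of $sv$ and $\tilde ru$, and both lie in $B_k$ by \eqref{ideal}.

\begin{claim}\label{c2}
Suppose that $c$ is a join of $a_1,\dots,a_m$, that $b\in B_k$, and that
$a_i\da b$ for every $i$. Then $c^2$ is $(k+3)$-bounded.
\end{claim}

Put $z=c(b,y)$. By Proposition \ref{rules}(v), $z$ is a join of
$b,a_1,\dots,a_m$. Hence, by Proposition \ref{rules}(i), each $a_i(b,z)$ is
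a join of
\[
a_i(b,b)=b,\quad a_i(b,a_1),\quad\dots,\quad a_i(b,a_m).
\]
All these elements lie in $B_{k+1}$, by Claim \ref{c1}. So
$a_i(b,z)\in B_{k+2}$.

Next, $b=c(b,b)\da c(b,y)=z$. By Proposition \ref{rules}(ii), $c(b,z)$ is a
join of the elements $a_i(b,z)$, so $c(b,z)\in B_{k+3}$. Finally, $x\da b$
and $c=c(x,y)\da c(b,y)=z$. Therefore $c^2=c(x,c)\da c(b,z)$, which proves
the claim.

\begin{claim}\label{c3}
If $c$ is $k$-bounded and $c'$ is similar to $c$, then $(c')^4$ is
$(k+4)$-bounded.
\end{claim}

Let $c\da b\in B_k$, and let $c$ and $c'$ be joins of $a_1,\dots,a_m$. By
Claim \ref{c1}, the element $b^*=c(b,c)$ lies in $B_{k+1}$. By Proposition
\ref{rules}(vi), $a_ia_j\da b^*$ for all $i,j$. By Proposition
\ref{rules}(iii), $(c')^2$ is a join of the products $a_ia_j$. Now apply
Claim \ref{c2} to $(c')^2$ and $b^*$.

\smallskip

To finish the proof, put $c_j=f_{2j}(x,y,y,y)=f_{2j+1}(x,y,y,y)$ for
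$0\le j\le n$, using \eqref{k2}. Then $c_0=x$ and $c_n=y$. For $j<n$, the
identities \eqref{k3} and \eqref{k4} show that both $c_j$ and $c_{j+1}$ are
joins of $f_{2j+1}(x,y,x,y)$ and $f_{2j+1}(x,x,y,y)$. By Proposition
\ref{rules}(iii), $c_j^{\,e}$ and $c_{j+1}^{\,e}$ are then similar for
every $e\ge1$.

Since $c_0$ is $0$-bounded, Claim \ref{c3} shows by induction that
$c_j^{\,4^j}$ is $4j$-bounded. All powers of $y$ equal $y$, so $y\da b$ for
some $b\in B_{4n}$. Claim \ref{c1}, with $r=v=y$ and $u=b$, gives
$y\in B_{4n+1}$.
\end{proof}

\begin{corollary}[Induction principle]\label{ind}
Let $G\subseteq F$ contain $x$. Then $y\in G$ in each of the following
cases.
\begin{enumerate}[(1)]
\item $\V$ satisfies a nontrivial congruence identity and $G$ is closed
under joins of two elements.
\item $\V$ is \SDj\ and $G$ is closed under disjoint joins of two elements.
\end{enumerate}
\end{corollary}

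\begin{proof}
By Theorems \ref{kk} and \ref{thmreach}, it is enough to show that
$B_k\subseteq G$ for every $k$. In case (1) this is clear. In case (2),
Lemma \ref{disj} and \eqref{ideal} show that every element of $B_{k+1}$ is
a disjoint join of elements of $B_k$.
\end{proof}

As a first illustration, we get a weak substitute, valid in infinite
algebras, for the lattice operations on traces in tame congruence theory.

\begin{corollary}
If $a\ne b$ are elements of an algebra in an \SDj\ variety, then there is
an idempotent term $t$ such that $t(a,a,b)=t(a,b,a)=a\ne t(a,b,b)$.
\end{corollary}

\begin{proof}
Otherwise $\{s\in F: s(a,b)=a\}$ is closed under disjoint joins of two
elements. This set contains $x$ and does not contain $y$.
\end{proof}

\section{A nontrivial congruence identity yields a Siggers term}
\label{sig}

Theorem \ref{ol} allows us to look for a loop in a graph containing an
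infinite clique, where there are always unused vertices to work with.

\begin{proof}[Proof of Theorem \ref{loop}]
Let $\mathbf A$ be the free algebra of $\V$ on an infinite set $K$. Let $E$
be the subuniverse of $\mathbf A^2$ generated by the pairs of distinct
members of $K$, and write $u\sim v$ for $(u,v)\in E$. The relation $E$ is
symmetric. It is invariant under the automorphisms induced by the
permutations of $K$.

For $S\subseteq K$, let $A_S$ be the subuniverse generated by $S$. The
neighbours of any element form a subuniverse, by idempotence. Using this
twice, we get
\begin{equation}\label{fresh}
u\in A_S,\quad v\in A_{S'},\quad S\cap S'=\emptyset
\quad\Longrightarrow\quad u\sim v .
\end{equation}
Let
\[
G=\{s\in F: s(\alpha,\beta)\sim\beta\text{ for some }\alpha,\beta\in A\}.
\]
Clearly $x\in G$. We show that $G$ is closed under joins of two elements.

Suppose that $t[U],t[V]\in G$, and choose witnesses
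\[
\gamma=t[U](\alpha,\beta)\sim\beta,\qquad
\gamma'=t[V](\alpha',\beta')\sim\beta'.
\]
After applying an automorphism to the second pair of witnesses, we may
assume that $\alpha,\beta\in A_S$ and $\alpha',\beta'\in A_{S'}$, where $S$
and $S'$ are finite and disjoint. Take distinct generators $k,k'$ outside
$S\cup S'$. Let $\delta$ be the value of $t$ on the tuple $(\delta_i)$
given by
\[
\delta_i=
\begin{cases}
\gamma & \text{if } i\in U,\\
\gamma' & \text{if } i\in V\setminus U,\\
k & \text{otherwise.}
\end{cases}
\]

The element $\gamma$ is the value of $t$ with $\beta$ in the places of $U$
and $\alpha$ elsewhere. For $i\in U$ we have $\delta_i=\gamma\sim\beta$.
For $i\notin U$ we have $\delta_i\in A_{S'\cup\{k\}}$, so
$\delta_i\sim\alpha$ by \eqref{fresh}. Hence $\delta\sim\gamma$.

The element $\gamma'$ is the value of $t$ with $\beta'$ in the places of
$V$ and $\alpha'$ elsewhere. For $i\in V\setminus U$ we have
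$\delta_i=\gamma'\sim\beta'$. For every other $i$ we have
$\delta_i\in A_{S\cup\{k\}}$, so $\delta_i$ is adjacent to both $\alpha'$
and $\beta'$. Hence $\delta\sim\gamma'$.

Thus $\delta\sim\delta_i$ for $i\in U\cup V$, while $k'\sim k=\delta_i$ for
the remaining $i$. Applying $t$ once more, we obtain
\[
t[U\cup V](k',\delta)\sim\delta ,
\]
so $t[U\cup V]\in G$.

By Corollary \ref{ind}(1), $y\in G$, which means that $E$ contains a loop.
This loop is the value of some term on generating pairs of $E$. Since
$\mathbf A$ is free, $\V$ satisfies an identity of the kind required in
Theorem \ref{ol}, and the second statement of Theorem \ref{loop} follows.

For the first statement, work in the free algebra on $a,r,e$ and consider
the subuniverse generated by $(a,r)$, $(r,a)$, $(e,r)$ and $(a,e)$. These
edges form a strongly connected digraph with cycles of lengths $2$ and $3$.
A term producing a loop from them is a Siggers term.
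\end{proof}

\begin{example}\label{meet}
There is an idempotent \SDm\ variety without a Siggers term. The
construction follows the idea of \cite{Ka}.

Let $A$ be the set of all formal expressions built from three letters, two
ternary symbols $g_1,g_2$ and a $6$-ary symbol $f$. We define operations
with the same names on $A$. On a constant tuple, each operation returns the
common entry. If all entries of $(u_1,\dots,u_6)$ but exactly one are
equal, then $f$ returns the expression $g_1(u_1,u_2,u_3)$ or
$g_2(u_4,u_5,u_6)$, whichever contains the exceptional entry. In all other
cases an operation returns the corresponding formal expression. By Theorem
\ref{mm}, the resulting algebra generates an \SDm\ variety.

Each basic operation is injective on nonconstant tuples, and it sends such
a tuple to an expression whose immediate subexpressions are the entries of
the tuple. Write $v\preceq u$ if $v$ is a subexpression of $u$, possibly
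$u$ itself. We check that incomparability with respect to $\preceq$ is a
compatible relation.

Let $q$ be a basic operation, let $u_j$ and $v_j$ be incomparable for every
$j$, and put $u=q(\bar u)$ and $v=q(\bar v)$. Then $u_j\preceq u$ and
$v_j\preceq v$ for every $j$. Suppose that $v\preceq u$. If $\bar u$ is
constant or $v\ne u$, then $v\preceq u_j$ for some $j$, whence
$v_j\preceq u_j$. So $\bar u$ is nonconstant and $v=u$. If $\bar v$ is
constant, then $u_j\preceq v_j$. Otherwise $\bar u=\bar v$ by injectivity.
Each case is a contradiction, and $u\preceq v$ is excluded by symmetry.

Incomparability has no loop and contains the triangle formed by the three
letters. By Theorem \ref{ol}, there is no Siggers term.
\end{example}

\section{Symmetric relations and directed chains} \label{sym}

Let $\rho$ denote the cyclic shift,
$\rho(q_1,\dots,q_m)=(q_2,\dots,q_m,q_1)$. The digraph used in the next
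proof is familiar from the theory of finite algebras; compare \cite{BK}.

\begin{lemma}\label{cyc}
Suppose that $\V$ satisfies a nontrivial congruence identity,
$\mathbf A\in\V$, $m\ge2$, and $X$ is a subuniverse of $\mathbf A^m$
invariant under $\rho$. Suppose that there are $p^0,\dots,p^l\in X$ such
that $p^l=\rho p^0$ and consecutive tuples differ in at most one
coordinate. Then $X$ contains a constant tuple.
\end{lemma}

\begin{proof}
Regard each $q\in X$ as an edge from $(q_1,\dots,q_{m-1})$ to
$(q_2,\dots,q_m)$. These edges form a compatible relation on
$\mathbf A^{m-1}$, and its loops are the constant tuples in $X$. Let $H$ be
the finite digraph formed by the edges $\rho^jp^i$.

The edge $q$ ends where $\rho q$ begins, so the shifts of each $p^i$ form a
closed walk. If $p^i$ and $p^{i+1}$ agree outside the coordinate $k$, then
$\rho^kp^i$ and $\rho^kp^{i+1}$ begin at the same vertex. Consecutive
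closed walks therefore meet, and $H$ is strongly connected.

Suppose that $H$ has a homomorphism to the directed cycle on
$\mathbb Z/d\mathbb Z$, with $d\ge2$. Let $\varphi(q)$ be the image of the
initial vertex of the edge $q$. Then $\varphi(\rho q)=\varphi(q)+1$. With
$k$ as above, $\varphi(p^i)+k=\varphi(p^{i+1})+k$. Hence
$\varphi(p^0)=\varphi(p^l)=\varphi(p^0)+1$, which is impossible. So $H$ has
algebraic length one, and Theorem \ref{loop} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{wnu}]
Choose a tuple $p$ in the given subuniverse, and let $\mathbf X$ be the
subalgebra generated by all the rearrangements of $p$. Then $X$ is
invariant under permutations of the coordinates. Let $\eta_i$ be the kernel
of the $i$-th projection on $\mathbf X$.

A permutation of the coordinates which fixes $i$ keeps each tuple in its
$\eta_i$-class. Since $m\ge3$, the stabilizers of two distinct coordinates
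$i,j$ generate the full symmetric group. So all the generators of
$\mathbf X$ lie in one class of $\eta_i\vee\eta_j$. This class is a
subuniverse, whence $\eta_i\vee\eta_j=1$.

Put $\eta'_i=\bigwedge_{j\ne i}\eta_j$ and $\theta=\bigvee_i\eta'_i$. By
\SDj, $\eta_i\vee\eta'_i=1$, so $\theta\vee\eta_i=1$ for every $i$. By
\SDj\ again,
\[
\theta=\theta\vee\bigwedge_i\eta_i=1 .
\]
Two tuples are $\eta'_i$-related exactly when they agree outside the
coordinate $i$. Hence $p$ is connected to $\rho p$ in $X$ by changes of one
coordinate at a time, and Lemma \ref{cyc} gives a constant tuple.

For the last assertion, apply this to the subuniverse of $\mathbf F^m$
generated by the $m$ tuples having one entry $y$ and all other entries $x$.
A term producing a constant tuple from these generators is a weak
near-unanimity term.
\end{proof}

We can now turn the derivations of Section \ref{reach} into chains.

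\begin{theorem}\label{chain}
Let $\V$ be \SDj\ and let $M\ge3$. For some $h$ there are $(M+1)$-ary terms
$d_0,\dots,d_h$ such that $d_0$ is the first projection,
$d_h(x,y,\dots,y)\approx y$, and
\[
d_i(x,y,\dots,y)\approx d_{i+1}(x,\dots,x,y,x,\dots,x)
\]
for every $i<h$ and every position of the single $y$ other than the first.

If $\V$ has terms $f_0,\dots,f_{2n+1}$ satisfying \eqref{k1}--\eqref{k4},
then $h=4n+1$ can be taken for all sufficiently large $M$.
\end{theorem}

\begin{proof}
Let $D_0=\{x\}$, and let $D_{k+1}$ consist of the disjoint joins of lists
of $M$ elements of $D_k$. Each $D_k$ is a subuniverse, by Proposition
\ref{rules}(i). Each $D_k$ contains $x$, and a shorter list can be padded
with copies of $x$ by using empty sets. In particular
$D_k\subseteq D_{k+1}$, and the union of the $D_k$ is closed under disjoint
joins of two elements. By Corollary \ref{ind}(2), $y\in D_h$ for some $h$.

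By Lemma \ref{disj} and \eqref{ideal}, every element of $B_{k+1}$ is a
disjoint join of elements of $B_k$. It follows by induction that any given
element of $B_k$ lies in $D_k$ once $M$ is large enough. Under the
additional assumption, Theorem \ref{thmreach} therefore gives
$y\in D_{4n+1}$ for all large $M$.

Let $c\in D_{k+1}$. The set
\[
\{(a_1,\dots,a_M)\in D_k^M : (a_1,\dots,a_M;c)\in J^d_M\}
\]
is a nonempty subuniverse, invariant under all permutations of the
coordinates. By Theorem \ref{wnu}, $c$ is a disjoint join of $M$ copies of
a single element of $D_k$. Starting from $s_h=y$ and descending, we find
$s_i\in D_i$ such that $s_{i+1}$ is a disjoint join of $M$ copies of $s_i$.
Necessarily $s_0=x$.

Take a term and sets $U_1,\dots,U_M$ witnessing the join for $s_{i+1}$.
Identify the variables within each $U_j$, and identify all the remaining
variables with a new first variable. This gives the term $d_{i+1}$.
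\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Terms satisfying \eqref{d0} and either \eqref{d1} or \eqref{d2} are
idempotent, as we see by setting $y=x$. By Example \ref{ex}(b),(c), both
conditions fail in semilattices, and the second also fails in every
nontrivial variety of modules. So the two ``if'' statements follow from
Theorem \ref{kk}. The ``only if'' statement in (2) is the case $M=3$ of
Theorem \ref{chain}.

It remains to construct the chain in (1). Let $C_0=\{x\}$, and let
$C_{k+1}$ consist of the joins of two elements of $C_k$. These sets form an
increasing sequence of subuniverses. By Corollary \ref{ind}(1), one of them
contains $y$.

Let $c\in C_{k+1}$, say $c=t[U\cup V]$, where $a=t[U]$ and $a'=t[V]$ lie in
$C_k$. The subuniverse
\[
X=\{(a_1,a_2,a_3)\in C_k^3 : (a_1,a_2,a_3;c)\in J_3\}
\]
is invariant under $\rho$. Using the term $t$ and the sets $U$, $V$ and
$\emptyset$, we see that it contains
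\[
(a,a',x),\quad (a,a',a),\quad (x,a',a),\quad (a',a',a),\quad (a',x,a).
\]
Consecutive tuples differ in at most one coordinate, and the last is the
shift of the first. By Lemma \ref{cyc}, $(s,s,s)\in X$ for some $s\in C_k$.

Choose a term $t'$ and sets $W_1,W_2,W_3$ with $t'[W_i]=s$ for each $i$ and
$t'[W_1\cup W_2\cup W_3]=c$. Put
\[
Q=\{e\in F:(s,s;e)\in J_2\},\qquad
\Gamma=\{(e,e')\in Q^2:(e,e';c)\in J_2\}.
\]
Then $\Gamma$ is a symmetric compatible relation. The three elements
$t'[W_i\cup W_j]$, for $i<j$, lie in $Q$, and any two of them are related
by $\Gamma$. This gives closed walks of lengths $2$ and $3$ through a
common vertex. By Theorem \ref{loop}, $\Gamma$ has a loop $(e,e)$. Thus $e$
is a join of $s,s$ and $c$ is a join of $e,e$.

Descending from $y$ to $C_0$ in this way, we obtain a sequence
$x=s_0,s_1,\dots,s_h=y$ with $(s_i,s_i;s_{i+1})\in J_2$ for every $i<h$.
The relation $J_2$ is generated by $(x,x;x)$, $(y,x;y)$, $(x,y;y)$ and
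$(y,y;y)$. Let $d_{i+1}$ be a term which produces $(s_i,s_i;s_{i+1})$ from
these four generators, in this order, and let $d_0$ be the first
projection. Then \eqref{d0} and \eqref{d1} hold.
\end{proof}

\begin{example}\label{ternary}
Theorem \ref{chain} fails for $M=2$, even for a variety generated by a
four-element algebra. On $\{0,1\}^2$ define
\begin{align*}
\mu(a,b,c)&=(\operatorname{maj}(a_1,b_1,c_1),\ a_2\wedge b_2\wedge c_2),\\
\nu(a,b,c)&=(a_1,\ a_2\wedge(b_2\vee c_2)).
\end{align*}
Put $s_1=\nu(x,y,y)$ and $s_2=\mu(x,y,y)$. Then
\begin{gather*}
\nu(x,x,y)=\nu(x,y,x)=x,\qquad \mu(x,x,y)=\mu(x,y,x)=s_1,\\
\nu(y,x,x)=s_2,\qquad \nu(y,x,y)=y .
\end{gather*}
So $s_1$ is a disjoint join of $x,x$, then $s_2$ is a disjoint join of
$s_1,s_1$, and finally $y$ is a disjoint join of $s_2,x$. By Example
\ref{ex}(c) and Theorem \ref{kk}(2), the algebra generates an \SDj\
variety.

A term $t$ acts by a Boolean function $t_1$ on first coordinates and a
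Boolean function $t_2$ on second coordinates. By induction on terms, $t_2$
is bounded above by every variable on which $t_1$ depends. If $t$ is
ternary and $t(x,y,y)\approx y$, then $t_2(0,1,1)=1$, so $t_1$ does not
depend on its first variable. Being a binary term of the majority
operation, $t_1$ is then a projection. Hence $t(x,y,x)\approx t(x,x,y)$
fails, and the last link of a ternary chain cannot exist.
\end{example}

\begin{problems}
(a) Can the quaternary chains in Theorem \ref{main} be chosen with length
linear in the number of terms in \eqref{k1}--\eqref{k4}?

(b) Does every \SDj\ variety have weak near-unanimity terms $v,w$ of
arities $3$ and $4$ such that $v(y,x,x)\approx w(y,x,x,x)$? This is true
for locally finite varieties \cite{KKVW}.

(c) In a variety satisfying a nontrivial congruence identity, are modules
the only obstruction to a weak near-unanimity term of a given arity
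$m\ge3$?

(d) For finite algebras, the loop lemma \cite{BKN} only asks that the
digraph have algebraic length one and no sources or sinks. For which
varieties can strong connectivity be weakened in this way in Theorem
\ref{loop}?
\end{problems}

\end{document}
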